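\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ord}{\mathrm{ord}}
\renewcommand{\mod}[1]{\,(\mathrm{mod}\,{#1})}

\title[Failure of Ramanujan congruences]{Quantitative failure of Ramanujan congruences in meromorphic modular forms of half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a meromorphic modular form of half-integral weight whose reduction modulo an odd prime has a pole at an ordinary point has $\gg X^{3/5}/(\log X)^2$ non-zero coefficients up to $X$ modulo that prime. If the ordinary poles are simple, this holds in every arithmetic progression whose modulus is prime to the level. The result is applied to the inverses of modular forms which have zeros in the upper half plane.
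\end{abstract}

\maketitle

\section{Introduction}

A series $\sum a(n)q^n$ has a {\it Ramanujan congruence} modulo a prime $\ell$ if, for some $b$,
\begin{equation*}
a(\ell n+b)\equiv 0 \mod \ell \qquad\text{for all } n.
\end{equation*}
The partition function has such congruences for $\ell=5,7,11$. Ahlgren and Boylan \cite{AB}, building on Kiming and Olsson \cite{KiO}, proved that it has no others. Dewar \cite{D1} proved finiteness for the inverse of any modular form on $\Gamma_1(4)$ without zeros in the upper half plane. W.~Wang \cite{WW}, continuing work of Choi, has determined which weakly holomorphic forms of weight $1/2$ and $3/2$ have infinitely many. These results concern forms whose poles are at the cusps. Forms with poles in the upper half plane have been studied in integral weight, for example in \cite{BGKMR,D2,Z}.

Once a congruence is known to fail, one asks how often it fails. Bella\"iche, Green and Soundararajan \cite{BGS} show that a weakly holomorphic form of half-integral weight which is non-zero modulo $\ell$ has $\gg\sqrt X/\log\log X$ non-zero coefficients up to $X$. The exponent $1/2$ is attained by theta series, so any improvement must use a property which they lack. L.~Wang \cite{LW1,LW2} recently obtained the exponents $3/4$ and $4/5$ for the parity of the partition function. His arguments use the Hecke operators $T_p$ of integral weight, which act on $1/\eta(24z)$ modulo $2$. In half-integral weight and odd characteristic these operators are not available.

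In this paper we pass the exponent $1/2$ in half-integral weight for forms with poles in the upper half plane. Let $q=e^{2\pi iz}$ and
\begin{equation*}
\theta=\sum_{n\in\Z}q^{n^2},\qquad G=\sum_{n\geq0}\sigma_1(2n+1)q^{2n+1},\qquad x=G/\theta^4.
\end{equation*}
Cohen's Eisenstein series of weight $5/2$ is, up to a scalar,
\begin{equation*}
\mathcal H=\theta^5-20\,\theta G=1-10q-70q^4-48q^5-\cdots .
\end{equation*}

\begin{thm}\label{cohen}
Write $\mathcal H^{-1}=\sum c(n)q^n$. Let $\ell\geq7$ be a prime of ordinary reduction for $Y^2=T(T-1)(T-4/5)$. Then for every odd $A\geq 1$ and every $b$,
\begin{equation*}
\#\{n\leq X: c(An+b)\not\equiv0\mod\ell\}\gg \frac{X^{3/5}}{(\log X)^2}.
\end{equation*}
These primes have density one.
\end{thm}

For a general inverse of level four we have the following.

\begin{thm}\label{inverse}
Let $f\in M_\kappa(\Gamma_1(4))\cap\Z[\![q]\!]$ have leading coefficient $1$, with $\kappa\in\frac12+\Z$. Suppose that $f$ has a simple zero $z_0$ in the upper half plane, and let $E$ be the corresponding elliptic curve over $\overline{\mathbb Q}$. Write $f^{-1}=\sum a(n)q^n$. For all but finitely many primes $\ell$:
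\begin{enumerate}
\item If $E$ is ordinary at some prime above $\ell$, then for every $j\geq 0$ and $b$ we have $a(\ell^jn+b)\not\equiv0\mod\ell$ for $\gg X^{3/5}/(\log X)^2$ integers $n\leq X$.
\item A Ramanujan congruence $a(\ell n+b)\equiv0\mod\ell$ is possible only if $\ell\mid b$ and $E$ is supersingular at every prime above $\ell$.
\end{enumerate}
\end{thm}

Both statements come from a result which holds at every level. Ordinary poles are defined in Section~\ref{reductions}.

\begin{thm}\label{main}
Let $4\mid N$ and $k\in\frac12+\Z$. Let $F=\sum a(n)q^n$ be a meromorphic modular form of weight $k$ on $\Gamma_1(N)$. Suppose that its coefficients lie in a number field and are integral at a prime $\fl$ above $\ell\nmid N$, and that $F$ has an ordinary pole modulo $\fl$. Let $A\geq1$ be prime to $N$. If $\ell\mid A$, suppose also that all ordinary poles of $F$ modulo $\fl$ are simple. Then for every $b$ and all large $X$,
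\begin{equation*}
\#\{0<n\leq X: n\equiv b\mod A,\ a(n)\not\equiv0\mod\fl\}\gg_{F,\fl,A}\frac{X^{3/5}}{(\log X)^2}.
\end{equation*}
\end{thm}

Some hypothesis is needed when $\ell\mid A$. For $\ell\geq5$ the series $\sum na(n)q^n$ is congruent to a meromorphic form, its poles are multiple, and it has a Ramanujan congruence at $0$.

Two questions remain open. We expect the true exponent in Theorem~\ref{main} to be $1$. We also do not prove that $f^{-1}$ has only finitely many Ramanujan congruences, since the class $b=0$ at supersingular primes is not excluded by Theorem~\ref{inverse}.

The proof studies the coefficients $a(Pn)$, where $P=p_1p_2$ is a product of two primes of size $t$. They occur in a matrix of about $t\times t$ modular forms, and each non-zero $a(Pn)$ contributes a matrix of rank one to its $q$-expansion. Few non-zero coefficients would therefore force the minors to vanish to high order at the cusps. The valence formula forbids this, provided that there are large non-zero minors, and it is the poles of $F$ which produce them.

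Two ingredients are borrowed. Counting non-zero coefficients by finding them among the multiples of each of many primes goes back to Kohnen and Ono \cite{KoO}. Splitting a series into residue classes modulo a large power of the characteristic, and estimating a norm by means of theta series, is the method of L.~Wang \cite[Section 2.2]{LW2} for polynomials in $1/\eta(24z)$ over $\F_2$. Section~\ref{sieving} is a version of his method for odd $\ell$, arbitrary level and arbitrary poles.

Section~\ref{reductions} recalls the facts we need about modular and Igusa curves. Section~\ref{matrix} constructs the matrix and Section~\ref{rank} bounds its rank from below. Theorem~\ref{main} is proved in Section~\ref{proofmain}, and the other two theorems in Section~\ref{rest}.

\section{Reductions of modular forms and Igusa curves}\label{reductions}

Let $\F$ be an algebraic closure of the residue field of $\fl$. Replacing $N$ by $2N$, we assume that $8\mid N$. Modular curves are taken over $\F$, and we use the same letter for a series and its reduction. A general reference is \cite{KM}. Let $K\subset\F(\!(q)\!)$ be the function field of $X_1(N)$. Each point of $X_1(N)$ is a cusp, an {\it ordinary} point or a {\it supersingular} point. In particular, we never call a cusp ordinary. The same terms apply to places of finite extensions of $K$.

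The Hasse invariant $\Ha$ has weight $\ell-1$ and $q$-expansion $1$. Its zeros are the supersingular points, and they are simple. The series $\theta^{2(\ell-1)}$ is thus the expansion of $\theta^{2(\ell-1)}/\Ha\in K$. This function has simple poles at the supersingular points and is a unit at the ordinary points. Hence $K(\theta)/K$ is cyclic of degree $2(\ell-1)$, totally ramified at supersingular points, and unramified at ordinary points.

The quotient $\varphi=F/\theta^{2k}$ is a modular function with $\fl$-integral coefficients, so it reduces to an element of $K$.

\begin{definition}
An {\it ordinary pole of $F$ modulo $\fl$} is an ordinary point at which $\varphi\in K$ has a pole. Its order is the order of the pole of $\varphi$.
\end{definition}

Put $\Phi=F^{2(\ell-1)}\in K$. It has the same ordinary poles as $\varphi$, with orders multiplied by $2(\ell-1)$.

Let $\alpha$ be a primitive upper triangular integer matrix whose determinant $d>0$ is prime to $N\ell$, and let $Nd\mid M$ with $\ell\nmid M$. The substitution $h(z)\mapsto h(\alpha z)$ is induced by a map $\pi_\alpha:X(M)\to X_1(N)$. This map replaces an elliptic curve by its quotient by a cyclic subgroup of order $d$. The subgroup is determined by the level structure and the coset $\SL_2(\Z)\alpha$, and different cosets give different subgroups. The map $\pi_\alpha$ has the same degree as the natural projection, preserves the three kinds of points, and is unramified away from the cusps. Since
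\begin{equation}\label{pullback}
F(\alpha z)^{2(\ell-1)}=\pi_\alpha^*\Phi,
\end{equation}
the poles of $F(\alpha z)$ are found by pulling back those of $F$.

Let $m>1$ be a power of $\ell$. If $h$ is a Laurent series in $q^{1/M}$ with $\ell\nmid M$, and $r\in\Z/m\Z$, let $h[r]$ be the sum of the terms of $h$ whose exponent is congruent to $r$ modulo $m$. Over $\F$, the series with $h=h[0]$ are exactly the $m$th powers.

\begin{lem}[Igusa, Katz]\label{igusa}
The function field $I_m\subset\F(\!(q)\!)$ of the Igusa curve of level $m$ over $X_1(N)$ is Galois over $K$ with group $(\Z/m\Z)^\times$. It is totally ramified at the supersingular points and unramified elsewhere. Let $g$ be a holomorphic form of integral weight $\kappa$ on $\Gamma_1(N)$ with integer coefficients. Then each $g[r]$ lies in $I_m$ and has no ordinary pole, and
\begin{equation*}
\langle d\rangle (g[r])=d^{\kappa}\,g[d^{-2}r]\qquad\text{for } d\in(\Z/m\Z)^\times .
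\end{equation*}
\end{lem}

\begin{proof}
The first two assertions are in \cite[Section 12.6]{KM}. For the rest we use Katz's ring $V$ of generalized $\ell$-adic modular functions \cite{K1,K2}. The $q$-expansion identifies $V$ with an $\ell$-adically closed and saturated ring of power series. The quotient $V/\ell V$ is the ring of functions on the Igusa tower which are regular away from the supersingular points. The group $\Z_\ell^\times$ acts on $V$, inducing the Galois action on $V/\ell V$, and it acts on $g$ by $d^\kappa$. The operator $\Theta=q\frac d{dq}$ preserves $V$, and $\langle d\rangle\Theta=d^2\Theta\langle d\rangle$.

By Mahler's theorem, the indicator function of $r+m\Z_\ell$ is a uniform limit of integer-valued polynomials. Evaluating these at $\Theta$ shows that $g[r]\in V$ and gives the formula for $\langle d\rangle$. Modulo $\ell$, the function $g[r]$ is therefore fixed by $1+m\Z_\ell$, so it lies in $I_m$.
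\end{proof}

Set $J=I_m(\theta)$. The function $\theta^2\in I_m$ has odd order $-m/\ell$ at each supersingular place. So $J/K$ is Galois, totally ramified at supersingular points, unramified at ordinary points, and tamely ramified at cusps.

Let $N\mid M$ with $\ell\nmid M$, let $L\subset\F(\!(q^{1/M})\!)$ be the function field of $X(M)$, and put $\cL=LJ$. Since $L/K$ is unramified at the supersingular points,
\begin{equation}\label{product}
\Gal(\cL/K)=\Gal(L/K)\times\Gal(J/K),\qquad \Gal(L/K)\cong\Gamma_1(N)/\Gamma(M).
\end{equation}
We write $\ord_w$ for the normalized order at a place $w$ of $\cL$. If $w$ is supersingular, $v_w$ denotes the multiple of $\ord_w$ which extends the normalized order on $K$. Thus $v_w(\theta)=-1/(2\ell-2)$.

\section{Sieving modulo powers of $\ell$}\label{sieving}

For $c\in\Z$ let $\theta_{c,m}=\sum_{n\equiv c\mod m}q^{n^2}$. This series is supported on the class $c^2$ modulo $m$.

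\begin{lem}\label{thetas}
The series $\theta_{c,m}$ lies in $J$ and is a unit at every ordinary place. At every supersingular place,
\begin{equation*}
v_w(\theta_{c,m})=-\frac{m^2}{2(\ell-1)}.
\end{equation*}
If $\ell\nmid c$ and $\sigma\in\Gal(J/K)$ restricts to $\langle d^{-1}\rangle$ on $I_m$, then $\sigma(\theta_{c,m})$ is a constant multiple of $\theta_{dc,m}$.
\end{lem}

\begin{proof}
We have $\theta_{\ell c,m}=\theta_{c,m/\ell}^{\ell^2}$ and $\theta_{c,1}=\theta$. By induction on $m$ we may therefore assume that $\ell\nmid c$. The form $g=\theta^{m+1}$ has integral weight, and
\begin{equation*}
g[c^2]=\theta^m\cdot\theta[c^2]=2\theta^m\theta_{c,m}.
\end{equation*}
Lemma~\ref{igusa} shows that $\theta_{c,m}$ lies in $J$, has no ordinary pole, and has the stated conjugates.

Jacobi's triple product gives
\begin{equation*}
\theta_{c,m}=q^{c^2}\prod_{n\geq1}(1-q^{2m^2n})(1+q^{m((2n-1)m+2c)})(1+q^{m((2n-1)m-2c)}).
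\end{equation*}
Multiply over the $\phi(m)/2$ integers $0<c<m/2$ prime to $\ell$. The numbers $(2n-1)m\pm2c$ then run once through the positive integers prime to $2\ell$, and $24\sum c^2=m^2\phi(m)+m(\ell-1)$. So modulo $\ell$,
\begin{equation}\label{eta}
\prod_c\theta_{c,m}=\eta(2z)^{m^2\phi(m)/2}\left(\frac{\eta(z)\eta(4z)}{\eta(2z)^2}\right)^{m(\ell-1)}.
\end{equation}
For $d=1,2,4$, the series $\eta(dz)^{24(\ell-1)}$ is the expansion of $\Delta(dz)^{\ell-1}/\Ha^{12}\in K$. This function is a unit at ordinary points and has order $-12$ at supersingular points.

It follows that the product (\ref{eta}) is a unit at ordinary places, and hence so is each factor. At a supersingular place the product has valuation $-m^2\phi(m)/(4\ell-4)$. Its factors are conjugate up to constants and $J/K$ is totally ramified there, so they all have the same valuation.
\end{proof}

Put $u=\theta_{1,m}$. As a series, $u$ is $q$ times an $m$th power. Since $[\cL:\cL^m]=m$, we have
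\begin{equation}\label{basis}
\cL=\bigoplus_{r=0}^{m-1}u^r\cL^m,
\end{equation}
and $h[r]$ is the $r$th component of $h\in\cL$. In particular $h[r]\in\cL$. If $\sigma\in\Gal(\cL/K)$ restricts to $\langle d^{-1}\rangle$ on $I_m$, then $\sigma(u)$ is supported on the class $d^2$ by Lemma~\ref{thetas}. Therefore
\begin{equation}\label{galois}
\sigma(h[r])=(\sigma h)[d^2r].
\end{equation}

\begin{lem}\label{local}
Let $h\in L(\theta)$ and let $w$ be a place of $\cL$.
\begin{enumerate}
\item If $w$ is a cusp, then $\ord_w h[r]\geq\ord_wh$.
\item If $w$ is supersingular, then $v_w(h[r])\geq v_w(h)-m^2$.
\item If $w$ is ordinary and $h$ is regular at $w$, then so is $h[r]$.
\item Let $w$ be ordinary, and let $h$ have a pole at $w$ of order at most $m_0$, where $m_0\mid m$. Then each $h[r]$ is either regular at $w$ or has a pole of order exactly $m$. A pole occurs for at least $m/m_0$ classes $r$, and for all classes if the pole of $h$ is simple.
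\end{enumerate}
\end{lem}

\begin{proof}
The function $x$ is a coordinate on $X_1(4)$, with cusps at $x=0,\,1/16,\,\infty$. The only zero of $\theta^4$ is a simple zero at $x=\infty$. The classical identity $\Theta x=x(1-16x)\theta^4$ gives
\begin{equation*}
\frac{du}u=\frac{dq}q=\frac{dx}{x(1-16x)\theta^4}.
\end{equation*}
The extension $\cL/\F(x)$ is unramified at ordinary places and tame at cusps. So $du/u$ is regular and non-zero at ordinary places, and has a simple pole at each cusp.

(1) The residue of $du/u$ at $w$ is non-zero, so $\ord_wu$ is prime to $\ell$. The non-zero components of $h$ in (\ref{basis}) therefore have distinct orders, and none has smaller order than $h$.

(2) The function $\theta^{-1}$ is a uniformizer of $L(\theta)$ below $w$. So $h=\sum_{i=0}^{m-1}\theta^ih_i^m$ with $h_i\in L(\theta)$, and the non-zero terms have distinct valuations. As $v_w(\theta)<0$, we get $v_w(h_i^m)\geq v_w(h)$. It suffices to show that $v_w(\theta^i[r])\geq-m^2$.

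Write $i=\sum_\nu i_\nu\ell^\nu$ with $0\leq i_\nu<\ell$. Then
\begin{equation*}
\theta^i=\prod_\nu\Bigl(\sum_{c\bmod m/\ell^\nu}\theta_{c,m/\ell^\nu}^{\ell^\nu}\Bigr)^{i_\nu}.
\end{equation*}
Each $\theta_{c,m/\ell^\nu}^{\ell^\nu}$ is supported on a single class modulo $m$, and has valuation $-m^2\ell^{-\nu}/(2\ell-2)$ by Lemma~\ref{thetas}. After expanding the product, $\theta^i[r]$ is a sum of some of the resulting monomials. Each of them has valuation at least $-\frac12m^2\sum_\nu\ell^{-\nu}\geq-m^2$.

(3) By Lemma~\ref{thetas}, $u$ is a unit at $w$. Put $Q=u/u(w)$. Since $du$ does not vanish at $w$, the function $Q-1$ is a uniformizer. The local ring therefore satisfies
\begin{equation*}
\cO_w=\bigoplus_{i=0}^{m-1}(Q-1)^i\cO_w^m=\bigoplus_{r=0}^{m-1}Q^r\cO_w^m,
\end{equation*}
where $\cO_w^m$ is the ring of $m$th powers. Comparison with (\ref{basis}) gives the claim.

(4) Write $h\equiv\sum_{i=1}^{m_0}c_i(Q-1)^{-i}$ modulo $\cO_w$, with $c_i\in\F$. In characteristic $\ell$,
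\begin{equation*}
(Q-1)^{m-i}=(-1)^{i-1}\sum_{r=0}^{m-1}\binom{r+i-1}{i-1}Q^r .
\end{equation*}
Together with (3), this shows that modulo $\cO_w$,
\begin{equation*}
h[r]\equiv\frac{R(r)\,Q^r}{(Q-1)^{m}},\qquad R(r)=\sum_{i=1}^{m_0}(-1)^{i-1}c_i\binom{r+i-1}{i-1}.
\end{equation*}
The function $R$ is periodic modulo $m_0$. It is not identically zero, because $h=\sum h[r]$ has a pole. If the pole is simple, then $R$ is the constant $c_1$.
\end{proof}

\section{A matrix of translates}\label{matrix}

Suppose that $F$ has $s\geq1$ ordinary poles, with underlying elliptic curves $E_1,\dots,E_s$. Fix a power $m_0$ of $\ell$ which is at least the order of each of these poles. Let $\mathfrak D$ be the product of $N\ell$ and the absolute values of the discriminants of the imaginary quadratic orders $\mathrm{End}(E_i)$.

Let $t$ be a large integer. Choose primes $p_1,p_2$ and a power $m$ of $\ell$ with
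\begin{equation}\label{sizes}
t\leq p_1<p_2<2t,\qquad p_1\equiv p_2\equiv-1\mod{\mathfrak D},\qquad t^3/\ell<m\leq t^3 .
\end{equation}
Both primes are inert in each $\mathrm{End}(E_i)$. Put $P=p_1p_2$, $M=NP^2$ and $\delta=[\cL:K]$. The constants $c_1,c_2,\dots$ below do not depend on $t$, $p_1$, $p_2$ or $m$.

Because $P^2$ is a square, $\theta(z/P^2)$ and $\theta(z)$ have the same multiplier on $\Gamma_0(4)\cap\Gamma^0(P^2)$. Thus $F(z/P^2)$ is $\theta^{2k}$ times a function on the curve of $\Gamma_1(N)\cap\Gamma^0(P^2)$. Its conjugates under $\Gal(L/K)$ are elements $F_C\in\theta^{2k}L$, indexed by the cyclic subgroups $C$ of order $P^2$ in $(\Z/M\Z)^2$. By (\ref{pullback}) they have the following properties.
\begin{itemize}
\item Each $F_C$ has exactly $s\delta$ ordinary poles in $\cL$. There are $\delta$ of them for each ordinary pole of $F$, of the same order as that pole.
\item The sum of the orders of the poles of $F_C$ at the cusps is $O(\delta)$.
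\item At supersingular places, $v_w(F_C)\geq-O(1)$.
\end{itemize}
Here the implied constants depend only on $\Phi$ and $\ell$.

\begin{lem}\label{disjoint}
If $C\neq C'$, then $F_C$ and $F_{C'}$ have no common ordinary pole.
\end{lem}

\begin{proof}
A common pole gives an elliptic curve $E$ and isogenies $\pi:E\to E_i$ and $\pi':E\to E_j$ of degree $P^2$ with different kernels. Let $p\mid P$. The Tate modules $T_pE_i$ and $T_pE_j$ are free of rank one over the ring of integers of the unramified quadratic extension of $\mathbb Q_p$, and $\pi'\hat\pi:E_i\to E_j$ is linear over this ring. Its image in $T_pE_j$ is therefore $p^eT_pE_j$ for some $e$. Comparing degrees, we find that $\pi'\hat\pi=P^2\iota$ for an isomorphism $\iota$. Composing with $\pi$ gives $\pi'=\iota\pi$, a contradiction.
\end{proof}

For each cyclic subgroup $B$ of order $P$, define
\begin{equation*}
\Psi_B=\frac1P\sum_{C\supset B}F_C .
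\end{equation*}
The sum has $P$ terms. We have $B=B_1\oplus B_2$ with $B_i\in\mathbb P^1(\F_{p_i})$, so the $\Psi_B$ form a matrix $\Psi$ with $p_1+1$ rows and $p_2+1$ columns. Let $\Psi[r]$ be the matrix with entries $\Psi_B[r]$.

The group $\Gal(L/K)$ permutes rows and columns through its quotient $\SL_2(\F_{p_1})\times\SL_2(\F_{p_2})$. Each element of $\Gal(J/K)$ multiplies $\Psi$ by a root of unity. By (\ref{galois}), the rank of $\Psi[r]$ therefore depends only on the {\it orbit} $\{d^2r:d\in(\Z/m\Z)^\times\}$.

The conjugates of $F(z/P^2)$ under $z\mapsto z+1$ are the $F((z+\beta)/P^2)$. They give the $P$ entries
\begin{equation}\label{expansion}
\frac1P\sum_{i\bmod P}F\Bigl(\frac{z+\beta+iP}{P^2}\Bigr)=\sum_na(Pn)\,\zeta_1^{\beta_1n}\zeta_2^{\beta_2n}\,q^{n/P},
\end{equation}
where $\beta_1,\beta_2$ are the residues of $\beta$ modulo $p_1,p_2$, and $\zeta_1,\zeta_2$ are primitive roots of unity of orders $p_1,p_2$. These entries fill all of $\Psi$ except one row and one column, which we call {\it special}. As $t$ is large, only $n\geq0$ contribute to (\ref{expansion}).

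For $0\neq D\in\cL$, let $Z(D)=\sum_w\max(0,\ord_wD)$.

\begin{lem}\label{zeros}
If $D$ is a non-zero $\tau\times\tau$ minor of $\Psi[r]$, then
\begin{equation*}
Z(D)\leq c_1\delta\,(\tau^2Pm+\tau m^2).
\end{equation*}
\end{lem}

\begin{proof}
The function $D$ has as many zeros as poles, and we count the poles with Lemma~\ref{local}.

By Lemma~\ref{disjoint}, each $\Psi_B$ has $Ps\delta$ ordinary poles, of order at most $m_0$, and no two entries share one. So $D$ has at most $\tau^2Ps\delta$ ordinary poles, each of order at most $m$.

At a cusp, the order of the pole of $D$ is at most the sum of the orders of the poles of the $\tau^2P$ functions $F_C$ involved. The cusps thus contribute $O(\tau^2P\delta)$.

At a supersingular place, $v_w(D)\geq-\tau(m^2+O(1))$. The ramification indices above each supersingular point of $X_1(N)$ add up to $\delta$, so these places contribute $O(\tau m^2\delta)$.
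\end{proof}

\section{Poles force large rank}\label{rank}

Let $\mathcal P$ be the set of pairs $(B,w)$ such that $w$ is an ordinary pole of $\Psi_B$. Then
\begin{equation*}
\#\mathcal P=(p_1+1)(p_2+1)Ps\delta,
\end{equation*}
and $w$ determines $B$. Let $\mu(r)$ be the proportion of these pairs for which $\Psi_B[r]$ has a pole at $w$.

\begin{lem}\label{ranklemma}
The rank of $\Psi[r]$ is at least $\mu(r)\,t/(4+3c_1)$.
\end{lem}

\begin{proof}
We may assume that $\mu(r)>0$. Let $\rho\geq1$ be the rank, and let $D$ be a non-zero $\rho\times\rho$ minor. Suppose that $B$ lies outside the rows and the columns of $D$, and that $\Psi_B[r]$ has a pole at an ordinary place $w$. This pole has order $m$, and every other entry of $\Psi[r]$ is regular at $w$.

The minor obtained by bordering $D$ with the row and column of $B$ is zero. Hence $\Psi_B[r]\cdot D$ is a polynomial in other entries, and so is regular at $w$. It follows that $\ord_wD\geq m$.

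At most $\rho(p_1+p_2+2)\leq4\rho t$ entries lie in a row or a column of $D$. Therefore
\begin{equation*}
Z(D)\geq mPs\delta\,\bigl(\mu(r)t^2-4\rho t\bigr).
\end{equation*}
On the other hand, $m\leq Pt$ and $\rho\leq2t$, so Lemma~\ref{zeros} gives $Z(D)\leq3c_1\delta Pm\rho t$. Thus $\mu(r)t^2\leq(4+3c_1)\rho t$.
\end{proof}

\begin{prop}\label{manyclasses}
There is a constant $0<c_2\leq1/8$ such that, with $\tau=\lceil c_2t\rceil$, the matrix $\Psi[r]$ has rank at least $\tau$ for at least $m/(2m_0)$ classes $r$. If $F$ has a simple ordinary pole, this holds for all $r$.
\end{prop}

\begin{proof}
By Lemma~\ref{local}(4), the average of $\mu(r)$ is at least $1/m_0$. Since $\mu(r)\leq1$, at least $m/(2m_0)$ classes have $\mu(r)\geq1/(2m_0)$. If $F$ has a simple ordinary pole, then a proportion at least $1/s$ of the pairs in $\mathcal P$ are simple poles, and $\mu(r)\geq1/s$ for every $r$. Now apply Lemma~\ref{ranklemma} and take $c_2=1/(2m_0s(4+3c_1))$.
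\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We first treat moduli which are powers of $\ell$.

\begin{prop}\label{wild}
Suppose that $F$ has an ordinary pole, and let $j\geq0$. If $j\geq1$, suppose that at least one ordinary pole is simple. Then the conclusion of Theorem~\ref{main} holds for $A=\ell^j$.
\end{prop}

\begin{proof}
Keep the notation of Sections~\ref{matrix} and \ref{rank}, and take $t$ so large that $m_0\ell^j\mid m$ and $\tau\leq t/2$. Let $H>0$, to be chosen below. Call a class $r$ {\it thin} if there are fewer than $\tau/2$ integers $n$ with
\begin{equation*}
0\leq n\leq PH,\qquad n\equiv Pr\mod m,\qquad a(Pn)\not\equiv0\mod\fl .
\end{equation*}

Let $r'$ be thin, and consider a $\tau\times\tau$ submatrix of $\Psi[r']$ which avoids the special row and column. In (\ref{expansion}), each $n$ contributes a matrix of rank at most one. The submatrix is therefore $W+O(q^H)$, where $W$ has rank less than $\tau/2$ and has entries of non-negative order. Expanding its determinant by multilinearity in the rows, we see that the determinant is $O(q^{\tau H/2})$.

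Now suppose that $\Psi[r]$ has a non-zero $\tau\times\tau$ minor $D$, and let $\varepsilon$ be the proportion of thin classes in the orbit of $r$. For $\sigma\in\Gal(\cL/K)$, the conjugate $\sigma D$ is a constant multiple of a minor of some $\Psi[r']$. Choose $\sigma$ uniformly at random. By (\ref{product}) and (\ref{galois}), the class $r'$ is uniformly distributed in the orbit of $r$, and the class, the set of rows and the set of columns are independent. The special row is avoided with probability $1-\tau/(p_1+1)\geq1/2$, and likewise the special column. Summing over the places above the cusp $\infty$, we obtain
\begin{equation*}
Z(D)\geq\sum_\sigma\max(0,\ord_q\sigma D)\geq\delta\cdot\frac\varepsilon4\cdot\frac{\tau H}2 .
\end{equation*}
Lemma~\ref{zeros} and (\ref{sizes}) give $Z(D)\leq3c_1\delta\tau t^6$. Hence $\varepsilon\leq24c_1t^6/H$.

Take $H=96c_1m_0\ell^jt^6$. The classes for which $\Psi[r]$ has rank at least $\tau$ form a union of orbits, so at most $m/(4m_0\ell^j)$ of them are thin. If $j=0$, there are at least $m/(2m_0)$ such classes by Proposition~\ref{manyclasses}. If $j\geq1$, every class has rank at least $\tau$, and $m/\ell^j$ classes satisfy $P^2r\equiv b\mod{\ell^j}$. In both cases $\gg m$ classes with $P^2r\equiv b\mod{\ell^j}$ are not thin. Thus
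\begin{equation}\label{oneP}
\#\{0<n\leq PH: Pn\equiv b\mod{\ell^j},\ a(Pn)\not\equiv0\mod\fl\}\gg m\tau\gg t^4 .
\end{equation}

The indices $Pn$ in (\ref{oneP}) are at most $P^2H\leq c_3t^{10}$. For large $t$, such an index has at most ten prime factors exceeding $t-1$, so it arises from at most $45$ pairs $(p_1,p_2)$. By the prime number theorem for progressions, $\gg t^2/(\log t)^2$ pairs satisfy (\ref{sizes}). We have found $\gg t^6/(\log t)^2$ distinct indices up to $c_3t^{10}$, and it remains to take $t=\lfloor(X/c_3)^{1/10}\rfloor$.
\end{proof}

The other prime factors of $A$ are removed by the following lemma.

\begin{lem}\label{tame}
Let $A=p^e$, where $p\nmid N\ell$ is prime and $e\geq1$, and let
\begin{equation*}
F'=\sum_{n\equiv b\mod A}a(n)q^n .
\end{equation*}
If $F$ has an ordinary pole, then so does $F'$. If all ordinary poles of $F$ are simple, then so are those of $F'$.
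\end{lem}

\begin{proof}
We have
\begin{equation}\label{twist}
F'=\frac1A\sum_{i\bmod A}e^{-2\pi\sqrt{-1}\,bi/A}\,F(z+i/A),
\end{equation}
which is a meromorphic form of weight $k$ on $\Gamma_1(NA^2)$. The second assertion follows from (\ref{pullback}), since the maps $\pi_\alpha$ are unramified at ordinary points.

For an ordinary elliptic curve $E$, let $\gamma(E)$ be the exponent of $p$ in the conductor of $\mathrm{End}(E)$. An isogeny of degree $p$ changes $\gamma$ by at most one. Some such isogeny from $E$ raises $\gamma$, and if $\gamma(E)\geq1$, then exactly one subgroup of order $p$ lowers it \cite[Proposition 23]{Ko}.

Choose an ordinary pole $y_0$ of $F$ whose curve $E_0$ has $\gamma(E_0)$ maximal. Starting from $E_0$, follow $2e$ isogenies of degree $p$ which raise $\gamma$, arriving at a curve $E$. The dual isogeny $E\to E_0$ has a cyclic kernel $C_0$ of order $p^{2e}$. Every other cyclic subgroup $C\subset E$ of order dividing $p^{2e}$ has $\gamma(E/C)>\gamma(E_0)$. So $E/C$ does not underlie a pole of $F$.

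The substitutions $z\mapsto z+i/A$ come from primitive matrices $\alpha_i$ lying in distinct cosets. Their determinants divide $p^{2e}$, and $\det\alpha_1=p^{2e}$. The group $\SL_2(\Z/NA^2\Z)$ is transitive on pairs consisting of a point of order $N$ and a cyclic subgroup of order $p^{2e}$. There is therefore a point $y$ of $X(NA^2)$ above $E$ at which $\alpha_1$ corresponds to $C_0$ and $\pi_{\alpha_1}(y)=y_0$. The term $i=1$ of (\ref{twist}) has a pole at $y$, and the other terms are regular there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $A=\ell^jA'$ with $\ell\nmid A'$. Apply Lemma~\ref{tame} in turn to each prime power exactly dividing $A'$. At each step the next prime is still prime to the level. We find that $\sum_{n\equiv b\mod{A'}}a(n)q^n$ is a meromorphic form of level $NA'^2$ with an ordinary pole, and that this pole is simple if $j\geq1$. Proposition~\ref{wild} applies to this form.
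\end{proof}

\section{Proofs of Theorems \ref{cohen} and \ref{inverse}}\label{rest}

\begin{proof}[Proof of Theorem \ref{cohen}]
We have $\mathcal H^{-1}=\theta^{-5}/(1-20x)$. For $\ell\neq2,5$, the point $x=1/20$ is not a cusp modulo $\ell$. It is the only pole of $1/(1-20x)$, and it is simple. Since $16x$ is the Legendre parameter of $2z$, the elliptic curve at this point is $2$-isogenous over $\F$ to $Y^2=T(T-1)(T-4/5)$. Theorem~\ref{main} with $N=4$ now gives the bound.

This curve has $j$-invariant $148176/25$, which is not an integer. So it has no complex multiplication, and its ordinary primes have density one \cite{S}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
Write $f=\theta^{2\kappa}R(x)$ with $R\in\Z[x]$. The number $x(z_0)$ is a simple root of $R$, different from $0$ and $1/16$. These properties persist modulo all primes above $\ell$, for all but finitely many $\ell$. If $E$ is ordinary at a prime $\fl$ above such an $\ell$, then $f^{-1}$ has a simple ordinary pole modulo $\fl$. Part (1) follows from Proposition~\ref{wild}.

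For (2), it remains to exclude $b\not\equiv0\mod\ell$. This is the argument of Kiming and Olsson \cite{KiO}, in the form given in \cite[Sections 2 and 4]{D1}. Let $\ell\geq5$ and $\ell>2\kappa+1$. The form $g=f^{\ell-1}$ differs from $f^{-1}$ by an $\ell$th power, so it has the same Ramanujan congruences.

Let $\omega$ denote the filtration. We have $\omega(h^i)=i\,\omega(h)$, and $\omega(\Theta h)=\omega(h)+\ell+1$ whenever $\ell\nmid\omega(h)$. As $2\kappa<\ell-1$, we have $\omega(f^2)=2\kappa$, and hence $\omega(g)=\kappa(\ell-1)$.

For $0\leq i\leq(\ell-1)/2$, twice the integer $\kappa(\ell-1)+i(\ell+1)$ is congruent modulo $\ell$ to $2i-2\kappa$. This number is odd and has absolute value less than $\ell$, so it is not divisible by $\ell$. Therefore
\begin{equation*}
\omega(\Theta^ig)=\kappa(\ell-1)+i(\ell+1)\qquad\text{for } 0\leq i\leq\frac{\ell+1}2 .
\end{equation*}
A congruence at $b\not\equiv0$ would give $\Theta^{(\ell+1)/2}g\equiv-\left(\frac b\ell\right)\Theta g\mod\ell$. This is impossible, because the two sides have different filtrations.
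\end{proof}

\end{document}
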